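\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\supp}{supp}

\title{Efficient covers and minimal additive complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T(\Gamma)$ be the largest size up to which every nonempty subset of a finite abelian group $\Gamma$ is a minimal additive complement of some set. We prove that
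\[
\Omega\left(\sqrt n/(\log n)^{57}\right)\le T(\Gamma)\le O\left(\sqrt n\,(\log n)^3\right)
\]
for every abelian group $\Gamma$ of order $n\ge2$. This confirms a conjecture of Alon, Kravitz, and Larson, whose lower and upper bounds had exponents $1/3$ and $3/4$. The main tool is an efficient cover, analogous to those of Alon--Pham and Chae--Lee, for the ways in which a set can lie in a few of its own translates.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $W$ be a subset of an abelian group $\Gamma$. A set $C\subseteq\Gamma$ is an \emph{additive complement} of $W$ if $W+C=\Gamma$, and it is a \emph{minimal complement} of $W$ if no proper subset of $C$ is also a complement. Nathanson~\cite{N} asked which sets $W$ have a minimal complement. The inverse problem asks which sets $C$ arise in this way. We call $C$ a minimal complement if it is a minimal complement of some $W$.

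Kwon~\cite{K} showed that every finite nonempty set of integers is a minimal complement, and Alon, Kravitz, and Larson~\cite{AKL} extended this to all infinite abelian groups. In a finite group the size of $C$ matters. Let $T(\Gamma)$ be the largest integer $T\le|\Gamma|$ such that all nonempty subsets of $\Gamma$ with at most $T$ elements are minimal complements. Let $T(n)$ be the minimum of $T(\Gamma)$ over abelian groups of order $n$. The best general bounds known to us are the following.

\begin{theorem}[Alon--Kravitz--Larson~\cite{AKL}]\label{thm:AKL}
For every fixed $\eps>0$,
\[
\Omega\left(n^{1/3}/(\log n)^{2/3}\right)\le T(n)\le O\left(n^{3/4+\eps}\right).
\]
\end{theorem}

If $\Gamma$ has a subgroup of order about $2\sqrt n$, then a large proper subset of that subgroup shows that $T(\Gamma)=O(\sqrt n)$. The same authors predicted that the square root is always the right order, up to polylogarithmic factors.

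\begin{conjecture}[Alon--Kravitz--Larson~\cite{AKL}]\label{conj:AKL}
$T(n)=\widetilde\Theta(\sqrt n)$.
\end{conjecture}

We prove both bounds in this conjecture, and we do so for each group separately.

\begin{theorem}\label{thm:main}
There are absolute constants $c_1,c_2>0$ such that every abelian group $\Gamma$ of order $n\ge2$ satisfies
\[
\frac{c_1\sqrt n}{(\log n)^{57}}\le T(\Gamma)\le c_2\sqrt n\,(\log n)^3.
\]
\end{theorem}

Our approach has a parallel in work on another threshold, the size above which every set is a sumset. Alon and Pham~\cite{AP} studied that problem through \emph{efficient covers}, and Chae and Lee~\cite{CL} developed the method for $k$-fold sumsets. The idea is to replace a family that is too large for a union bound by a small family, in such a way that each member of the former contains a member of the latter.

To show that $C$ is a minimal complement, it suffices to place a translate of each set $C\setminus\{c\}$, for $c\in C$, so that the union contains no translate of $C$. We therefore need a cover for the ways in which translates of $C$ can together contain $C$. Put
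\[
k=|C|,\qquad \ell=\lceil\log_2(n+1)\rceil .
\]
A \emph{configuration} is a set $S\subseteq\Gamma$ with $|S|\le\ell$ and $C\subseteq C+S$. A \emph{pattern} is a subset of $\Gamma$ with at least two elements. A family of patterns has \emph{cost at most $L$} if, for every $j\ge2$, it has at most $(Lk)^{j-1}$ members of size $j$. For a set $D\subseteq\Gamma$ and a subgroup $H$, write
\[
D[H]=\{x\in\Gamma: x+H\subseteq D\}.
\]
If $C=C[H_1]\cup\dots\cup C[H_N]$, then every set $S$ that meets all the subgroups $H_a$ satisfies $C\subseteq C+S$. Our second theorem says that, for a suitable choice of subgroups, all other configurations have a cheap cover.

\begin{theorem}\label{thm:cover}
Let $\Gamma$ be an abelian group of sufficiently large order $n$, and let $C\subseteq\Gamma$ have size $k\ge1$. There are subgroups $H_1,\dots,H_N$ of order at most $k$, with $N\le4\ell^3$, and a family $\calF$ of patterns of cost $O(\ell^{106})$ such that
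\begin{enumerate}[(a)]
\item $C=C[H_1]\cup\dots\cup C[H_N]$;
\item every configuration that is disjoint from some $H_a$ contains a translate of a member of $\calF$.
\end{enumerate}
\end{theorem}

\paragraph{Organization.} Section~\ref{sec:pre} collects the sampling and random walk lemmas and compares our argument with those of~\cite{AP,CL}. Section~\ref{sec:ub} proves the upper bound of Theorem~\ref{thm:main}. Section~\ref{sec:cover} proves Theorem~\ref{thm:cover} and deduces the lower bound.

\section{Preliminaries}\label{sec:pre}

From now on, $\Gamma$ is an abelian group of sufficiently large order $n$. This suffices for Theorem~\ref{thm:main}, since $1\le T(\Gamma)\le n$. All implied constants are absolute. Note that $n<2^\ell$ and that there are at most $(n+1)^\ell\le e^{\ell^2}$ configurations.

\subsection{Probabilistic inequalities and sampling}

\begin{lemma}[Hoeffding's inequality~\cite{H}]\label{lem:hoeffding}
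The average of $m$ independent random variables with values in $[0,1]$ exceeds its expectation by $\eta>0$ or more with probability at most $e^{-2m\eta^2}$.
\end{lemma}

Our covers are kept small by the following lemma. Part (b) is the sparse minimax theorem of Lipton and Young~\cite{LY}.

\begin{lemma}\label{lem:sample}
Let $\calS$ be a nonempty set with $|\calS|\le e^{\ell^2}$, and let $0<\eta<1$.
\begin{enumerate}[(a)]
\item Let $E_S$, for $S\in\calS$, be subsets of a finite nonempty set $\Omega$. Some set of at most $\lceil2\ell^2/\eta\rceil$ elements of $\Omega$ meets every $E_S$ with $|E_S|>\eta|\Omega|$.
\item Let $\calH$ be a family of functions $\calS\to[0,1]$. Suppose that for every probability measure $\mu$ on $\calS$, some $h\in\calH$ has $\EE_\mu h\le\eta$. Then there is a list of $\lceil\ell^2/\eta^2\rceil$ members of $\calH$ whose average is at most $3\eta$ everywhere.
\end{enumerate}
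\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
For (a), independent uniform samples fail with probability at most $e^{\ell^2}e^{-2\ell^2}<1$.

For (b), the closed convex hull of $\calH$ contains a function that is at most $\eta$ everywhere. Otherwise a separating hyperplane would give a probability measure contradicting the hypothesis. Hence some finite convex combination of members of $\calH$ is at most $2\eta$ everywhere. Sample independently from this combination, and apply Lemma~\ref{lem:hoeffding} with a union bound over $\calS$.
\end{proof}

\subsection{Random walks and almost invariance}

For a probability measure $\nu$ on $\Gamma$, let $\tau_s\nu(E)=\nu(E-s)$ and
\[
d_\nu(s)=\max_{E\subseteq\Gamma}|\tau_s\nu(E)-\nu(E)|.
\]
This quantity is convex in $\nu$, is unchanged when $\nu$ is translated, and satisfies $d_\nu(s+s')\le d_\nu(s)+d_\nu(s')$.

For a finite measure $\lambda$ on $\Gamma$, let $\pi_\lambda$ be the law of $\sum_sN_s s$, where the $N_s$ are independent Poisson variables with means $\lambda(s)$. If $\mu$ is a probability measure, then $\pi_{t\mu}$ is the law of a sum of independent steps with law $\mu$, the number of steps being Poisson with mean $t$.

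Part (a) below is the classical entropy argument for almost invariance; see Kaimanovich and Vershik~\cite{KV}. Part (b) gives the same bound for every step, after discarding at most half of the mass.

\begin{lemma}\label{lem:walk}
Let $\mu$ be a probability measure on $\Gamma$ and let $t>0$.
\begin{enumerate}[(a)]
\item We have $\EE_{s\sim\mu}\,d_{\pi_{t\mu}}(s)\le\sqrt{\ell/t}$.
\item There is a measure $\lambda\le t\mu$ with $\lambda(\Gamma)\ge t/2$ such that $d_{\pi_\lambda}(s)\le\sqrt{\ell/t}$ for all $s\in\supp\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Write $\Ent$ for entropy and $\KL$ for relative entropy, both with natural logarithms, so that $0\le\Ent\le\ell$. We use two standard facts~\cite{CT}. Convolving both arguments with one probability measure does not increase $\KL$, and Pinsker's inequality gives $2d_\nu(s)^2\le\KL(\tau_s\nu\|\nu)$.

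The support of $\pi_\lambda$ is the subgroup generated by $\supp\lambda$, and $\partial\pi_\lambda/\partial\lambda(s)=\tau_s\pi_\lambda-\pi_\lambda$. Translation preserves entropy. Hence, whenever $\lambda(s)>0$,
\begin{equation}\label{eq:derivative}
\frac{\partial\Ent(\pi_\lambda)}{\partial\lambda(s)}
=-\sum_{x\in\supp\pi_\lambda}\bigl(\tau_s\pi_\lambda(x)-\pi_\lambda(x)\bigr)\ln\pi_\lambda(x)
=\KL(\tau_s\pi_\lambda\|\pi_\lambda).
\end{equation}

For (a), the derivative of $u\mapsto\Ent(\pi_{u\mu})$ is $\EE_{s\sim\mu}\KL(\tau_s\pi_{u\mu}\|\pi_{u\mu})$. It is nonincreasing, and its integral over $(0,t)$ is at most $\ell$. Its value at $t$ is thus at most $\ell/t$, and (a) follows from the inequalities of Pinsker and Jensen.

For (b), choose $\lambda$ to minimize $\Ent(\pi_\lambda)-(2\ell/t)\lambda(\Gamma)$ subject to $0\le\lambda\le t\mu$. Comparison with $t\mu$ shows that the minimum is at most $-\ell$, so $\lambda(\Gamma)\ge t/2$. If $\lambda(s)>0$, then decreasing $\lambda(s)$ cannot decrease the objective. So \eqref{eq:derivative} is at most $2\ell/t$, and Pinsker's inequality finishes the proof.
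\end{proof}

\subsection{Approach of Alon--Pham and Chae--Lee}

In~\cite{AP,CL}, one must show that a random set meets every sumset of large sets. Each sumset is replaced by a subset with a short description. That subset is found by passing to a level set of a convolution and then sampling, either characters or elements of the summands. A union bound over the descriptions completes the argument. We also take a union bound over a cover, although we use no theorem from those papers.

Our random object is a choice of positions $x_c$ for the sets $C\setminus\{c\}$. Choosing one random position for each $c$ is also the starting point of~\cite{AKL}. There are two difficulties in reaching $\sqrt n$.

The first is that the family of all configurations has no cheap cover in general. Suppose that $C=H\cup H'$ for two subgroups of equal order with trivial intersection. Let $c\in H$ and $c'\in H'$ be nonzero. If $x_c-x_{c'}\in H+H'$, then the sets placed at $x_c$ and $x_{c'}$ contain $(x_c+H')\cup(x_{c'}+H)$, which is a translate of $C$. One position thus excludes about $k^2/4$ others, and scattered positions leave no room when $k$ is much larger than $n^{1/3}$. The remedy is to keep the two kinds of positions in different cosets of $H+H'$. Theorem~\ref{thm:cover} shows that obstructions of this type are the only ones that need such treatment.

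The second difficulty is that we need exact periods, since $C\setminus\{c\}$ differs from $C$ in just one point. Sampling characters gives only approximate information, so we sample other objects: points, tuples of points, and random walk measures. We then pass from almost invariance to exact invariance through a zero--one law, Lemma~\ref{lem:exact}.

\section{Small sets need not be minimal complements}\label{sec:ub}

Suppose that $W+C=\Gamma$. Call $x\in\Gamma$ \emph{private} if it has exactly one representation $x=w+c$ with $w\in W$ and $c\in C$. If $C$ is a minimal complement of $W$, then there are at least $|C|$ private points. We take $C$ to be a random half of a progression and show that each translate of the progression contains few private points. A small subset of $W$ will certify this, which makes a union bound possible.

\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:main}]
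Put $r=3\ell$ and $M=7r^3\sqrt n<n$. Let $H$ be a largest subgroup of order at most $M$. Choose $g\notin H$, and let $q$ be its order modulo $H$. Then $q|H|>M$, so $m=\lfloor M/|H|\rfloor$ satisfies $1\le m<q$. Define
\[
P=H\times\{0,\dots,m-1\}\subseteq H\times\ZZ,\qquad \varphi(h,i)=h+ig.
\]
The homomorphism $\varphi\colon H\times\ZZ\to\Gamma$ is injective on $P$, and $M/2\le|P|\le M$. Each coset of $H+\langle g\rangle$ is a union of $\lceil q/m\rceil\le2q/m$ translates of $\varphi(P)$. Hence $\Gamma$ is a union of at most $2n/|P|$ such translates.

We call $i$ the \emph{level} of $(h,i)$. A \emph{slab} is a set $H\times J\subseteq P$ with $J$ a nonempty interval. Let $C_0$ be a uniformly random subset of $P$.

\begin{claim}\label{clm:slab}
With probability $1-o(1)$, the following holds for every slab $\Sigma$ and every $V\subseteq H\times\ZZ$ with $1\le|V|\le r$ and $\Sigma-V\subseteq P$. Write $b(x)=|(x-V)\cap C_0|$.
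\begin{enumerate}[(a)]
\item If $|V|=r$, then at most $r^3$ points $x\in\Sigma$ have $b(x)\le1$.
\item If $|V|<r$ and $b\ge1$ on $\Sigma$, then at most $r^5$ points $x\in\Sigma$ have $b(x)=1$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:slab}]
For each pair $(\Sigma,V)$, fix a partition of $\Sigma$ into at most $r^2$ classes such that the sets $x-V$ are pairwise disjoint within a class. Greedy colouring gives such a partition. Within a class, the variables $b(x)$ are independent and binomial with parameters $|V|$ and $1/2$. Since $V\subseteq P-P$ and $|P-P|<2n$, the total number of classes over all pairs is at most $(2n)^rn^2r^2\le2^{r^2/3+O(r)}$.

Fix a class. If $|V|=r$, the probability that $r$ of its points have $b(x)\le1$ is at most
\[
\bigl(n(r+1)2^{-r}\bigr)^r\le2^{-r^2/2}.
\]
If $|V|<r$, condition on the set of points in the class with $b(x)\le1$. Each of them independently has $b(x)=0$ with probability $1/(|V|+1)\ge1/r$. The probability that there are at least $r^3$ such points and none has $b(x)=0$ is therefore at most $e^{-r^2}$. A union bound over the classes proves the claim.
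\end{proof}

Fix $C_0$ satisfying the claim and $|C_0|\ge|P|/2$, and put $C=\varphi(C_0)$. Suppose that $W+C=\Gamma$. Fix $y\in\Gamma$, and let $W_0=\varphi^{-1}(W-y)$. For $x\in P$, the number of representations of $y+\varphi(x)$ is $|(x-W_0)\cap C_0|$.

From the elements of $W_0$ with levels in $(-m,0]$, select $r$ with the highest levels. From those with levels in $(0,m)$, select $r$ with the lowest levels. In either case, select all of them if there are fewer than $r$. Let $V_0$ be the set of selected elements.

If $x\in P$ has level $i$, then $x-P$ consists of all points with levels in $(i-m,i]$. As $i$ increases, each element of $V_0$ enters or leaves $x-P$ at most once. Thus $P$ splits into at most $2r+1$ slabs on each of which $V=V_0\cap(x-P)$ is constant.

If $|V|\ge r$, apply Claim~\ref{clm:slab}(a) to an $r$-element subset of $V$. If $|V|<r$, then the choice of $V_0$ gives $V=W_0\cap(x-P)$. In this case $b(x)$ counts all the representations, so part (b) applies. Either way, the slab accounts for at most $r^5$ private points.

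It follows that $y+\varphi(P)$ contains at most $3r^6$ private points. The number in $\Gamma$ is then at most
\[
\frac{6r^6n}{|P|}<\frac{|P|}2\le|C|,
\]
because $|P|^2\ge M^2/4>12r^6n$. So $C$ is not a minimal complement, and $T(\Gamma)<M$.
\end{proof}

\section{Efficient covers for configurations}\label{sec:cover}

Fix $C\subseteq\Gamma$ of size $k\ge1$. A set is \emph{$\calF$-free} if it contains no translate of a member of $\calF$. The union of two families of costs at most $L_1$ and $L_2$ has cost at most $L_1+L_2$.

\subsection{Finding a cheap cover}

We find the subgroups of Theorem~\ref{thm:cover} one at a time. For the lemmas in this subsection, fix subgroups $H_1,\dots,H_r$, possibly with $r=0$, such that
\[
B=C\setminus\bigl(C[H_1]\cup\dots\cup C[H_r]\bigr)
\]
is nonempty. Let $\calS$ be the set of configurations that meet each of $H_1,\dots,H_r$. Note that $\{0\}\in\calS$. For each $S\in\calS$, fix a map $\sigma_S\colon B\to S$ such that $p+\sigma_S(p)\in B$ whenever $p+S$ meets $B$.

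For $F\subseteq\Gamma$, define
\[
\calP(F)=\bigl\{\{0,c-f\}: c\in C,\ f\in F,\ c\ne f\bigr\}.
\]
This family has cost at most $|F|$.

\begin{lemma}\label{lem:protect}
Let $S\in\calS$ be $\calP(F)$-free, and let $f\in F$ and $s\in S$.
\begin{enumerate}[(a)]
\item If $f\notin C$, then $f+s\notin C$.
\item If $f\in B$, then $f-s\notin C\setminus B$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:protect}]
If (a) fails, then $f+s=c+s'$ for some $c\in C$ and $s'\in S$, and so $s-s'=c-f\ne0$. If (b) fails, then $f-s\in C[H_a]$ for some $a$. Take $s'\in S\cap H_a$. Then $c=f-s+s'$ lies in $C[H_a]$, and so $s'-s=c-f\ne0$. In both cases $\{s,s'\}$ is a translate of a member of $\calP(F)$.
\end{proof}

By sampling points of $B$ and excluding a level set of the convolution $1_B*1_{-B}$, we can make each remaining configuration act on $B$ almost as a permutation.

\begin{lemma}\label{lem:perm}
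For $0<\eps<1$, there is a family $\calF$ of cost $O(\ell^2/\eps)$ such that every $\calF$-free $S\in\calS$ has the following properties.
\begin{enumerate}[(a)]
\item The set $E_S=B\cap((C\setminus B)+S)$ has size at most $\eps|B|$.
\item There are a permutation $\phi_S$ of $B$ and a set $B_S\subseteq B$ with $|B\setminus B_S|\le3\eps|B|$ such that $(p+S)\cap B=\{\phi_S(p)\}$ for all $p\in B_S$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:perm}]
By Lemma~\ref{lem:sample}(a), some $F\subseteq B$ of size $O(\ell^2/\eps)$ meets every $E_S$ of size greater than $\eps|B|$. Let $\calF$ consist of $\calP(F)$ and all pairs $\{0,u\}$ with $u\ne0$ and $|B\cap(B+u)|>\eps|B|/\ell^2$. There are at most $\ell^2k/\eps$ such $u$, since $\sum_u|B\cap(B+u)|=|B|^2$. Part (a) follows from Lemma~\ref{lem:protect}(b).

For (b), put $m(p)=|(p+S)\cap B|$. Since $B\subseteq C+S$, part (a) gives
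\[
\sum_{p\in B}m(p)=\sum_{s\in S}|B\cap(B+s)|\ge(1-\eps)|B|.
\]
On the other hand,
\[
\sum_{p\in B}m(p)(m(p)-1)\le\sum_{\substack{s,s'\in S\\ s\ne s'}}|B\cap(B+s-s')|\le\eps|B|.
\]
Hence at least $(1-2\eps)|B|$ points $p\in B$ have $m(p)=1$. Form $B_S$ from these by deleting every $p$ with $p+s-s'\in B$ for some distinct $s,s'\in S$. At most $\eps|B|$ points are deleted. The map $p\mapsto p+\sigma_S(p)$ is an injection from $B_S$ to $B$, and we extend it to a permutation.
\end{proof}

We next show that these permutations can be made almost commute. Their compositions then provide an almost invariant measure for each point of $B$.

\begin{lemma}\label{lem:local}
For $0<\delta<1$, there are a family $\calF$ of cost $O(\ell^5\delta^{-7})$ and probability measures $(\nu_p)_{p\in B}$ on $\Gamma$ such that
\begin{enumerate}[(a)]
\item $\EE_{p\in B}\,\nu_p(E)\le|E\cap B|/|B|+\delta$ for every $E\subseteq\Gamma$;
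\item $\EE_{p\in B}\,d_{\nu_p}(\sigma_S(p))\le\delta$ for every $\calF$-free $S\in\calS$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Put $t=9\ell/\delta^2$ and $\eps=\delta/(2\ell t^2)$. Let $\calF'$ be given by Lemma~\ref{lem:perm}, and let $\calS'$ be the set of $\calF'$-free members of $\calS$. Say that a point $f\notin C$ \emph{kills} $S$ if $f+S$ meets $C$. No point kills $\{0\}\in\calS'$.

Consider a set $F\subseteq\Gamma\setminus C$ with $|F|\le1/\eps$ and a system $(\nu_p)$ satisfying (a). Associate with them the function on $\calS'$ given by
\[
h(S)=\begin{cases}0&\text{if some point of $F$ kills $S$},\\ \EE_{p\in B}\,d_{\nu_p}(\sigma_S(p))&\text{otherwise}.\end{cases}
\]
We show that for every probability measure $\mu$ on $\calS'$, one of these functions has $\EE_\mu h\le\delta/3$.

Start with $F=\emptyset$. As long as some point kills more than $\eps$ of the $\mu$-mass among the configurations not yet killed, add it to $F$. This ends with $|F|\le1/\eps$. Obtain $\mu'$ from $\mu$ by moving all the killed mass to $\{0\}$. Then
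\begin{equation}\label{eq:kill}
\PP_{S\sim\mu'}[f\text{ kills }S]\le\eps\qquad\text{for every }f\notin C.
\end{equation}

\begin{claim}\label{clm:commute}
Let $S,S'\sim\mu'$ and a uniform $p\in B$ be independent. Then $\sigma_S(\phi_{S'}(p))=\sigma_S(p)$ with probability at least $1-2\ell\eps$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:commute}]
Put $q=\phi_{S'}(p)$. Given $S$ and $S'$, both $q$ and $\phi_S(q)$ are uniform in $B$. So, except with probability at most $10\eps$,
\[
p\in B_S\cap B_{S'},\qquad q\in B_S,\qquad \phi_S(q)\notin E_{S'}.
\]
By \eqref{eq:kill}, the probability that some point of $(p+S)\setminus C$ kills $S'$ is at most $\ell\eps$.

Suppose that neither exception occurs, and write $s'=\sigma_{S'}(p)$ and $s=\sigma_S(q)$. Then $p+s+s'=\phi_S(q)\in B$. We must have $p+s\in C$, since otherwise $p+s$ would kill $S'$. Also $p+s\notin C\setminus B$, since $\phi_S(q)\notin E_{S'}$. Thus $p+s\in B$. As $p\in B_S$, this forces $\sigma_S(p)=s$.
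\end{proof}

Choose independently a uniform $p_0\in B$, configurations $S_1,S_2,\ldots\sim\mu'$, and a Poisson variable $m$ with mean $t$. Put $p_j=\phi_{S_j}(p_{j-1})$. Each $p_j$ is uniform in $B$, even after conditioning on $m$ and all the configurations. Hence, for $i<j$, Claim~\ref{clm:commute} gives $\sigma_{S_j}(p_i)=\sigma_{S_j}(p_{i-1})$ with probability at least $1-2\ell\eps$. Also, $p_j=p_{j-1}+\sigma_{S_j}(p_{j-1})$ with probability at least $1-3\eps$. It follows that
\begin{equation}\label{eq:flow}
p_m=p_0+\sum_{j=1}^m\sigma_{S_j}(p_0)
\end{equation}
fails with probability at most
\[
\EE\left[2\ell\eps\binom m2+3\eps m\right]\le\ell\eps\,\EE[m^2]\le2\ell\eps t^2=\delta.
\]

Let $\nu_p$ be the law of the right side of \eqref{eq:flow} given $p_0=p$. Since $p_m$ is uniform in $B$, this system satisfies (a). For each $p$, Lemma~\ref{lem:walk}(a) applied to the law of $\sigma_S(p)$ gives $\EE_{S\sim\mu'}\,d_{\nu_p}(\sigma_S(p))\le\delta/3$. Therefore $\EE_\mu h\le\delta/3$, as required.

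By Lemma~\ref{lem:sample}(b), there is a list of $O(\ell^2/\delta^2)$ such functions whose average is at most $\delta$ on $\calS'$. Let $F^*$ be the union of their sets $F$, and let $(\nu_p)$ be the average of their systems. This average still satisfies (a). The family $\calF=\calF'\cup\calP(F^*)$ has cost $O(\ell^2\delta^{-2}\eps^{-1})=O(\ell^5\delta^{-7})$. By Lemma~\ref{lem:protect}(a), no point of $F^*$ kills an $\calF$-free member of $\calS$. Part (b) now follows from the convexity of $d_\nu$ in $\nu$.
\end{proof}

Different points $p$ may use different shifts $\sigma_S(p)$. The next lemma shows that among $\ell$ almost invariant measures, at least two can cheaply be forced to use the same shift. It is the only place where patterns with more than two elements are needed.

\begin{lemma}\label{lem:tree}
Let $\nu_1,\dots,\nu_\ell$ be probability measures with $\nu_i(C)\ge3/4$, and put $\rho=1/(4\ell)$. There are a set $I\subseteq[\ell]$ with $|I|\ge2$ and a family $\calF$ of cost at most $8\ell^2$ with the following property. If $d_{\nu_i}(s_i)\le\rho$ for all $i\in I$ and $\{s_i:i\in I\}$ is $\calF$-free, then the elements $s_i$, for $i\in I$, are all equal.
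\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Put $L=8\ell^2$. For nonempty $I\subseteq[\ell]$, define
\[
U_I=\{u\in\Gamma: d_{\nu_i}(u)\le(\ell+1-|I|)\rho\text{ for all }i\in I\}.
\]
Each $u\in U_{\{i\}}$ satisfies $\nu_i(C-u)\ge1/2$. Since $\sum_u\nu_i(C-u)=k$, we have $|U_{\{i\}}|\le2k$.

Let $\Pi$ be a partition of $I$ into at least two parts. Consider the tuples $(s_J)_{J\in\Pi}$ of distinct elements such that $d_{\nu_i}(s_J)\le\rho$ whenever $i\in J$. Call two tuples equivalent if they differ by a common translation, and pick one from each class. Let $\calF_\Pi$ be the family of their underlying sets.

Adding $u\in U_I$ to every entry of a chosen tuple gives an element of $\prod_{J\in\Pi}U_J$, because $|J|\le|I|-1$. Different choices of the tuple and of $u$ give different elements. Thus
\begin{equation}\label{eq:inject}
|\calF_\Pi|\,|U_I|\le\prod_{J\in\Pi}|U_J|.
\end{equation}

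Let $\calF_I$ be the union of the families $\calF_\Pi$ over all such partitions of $I$. It has the required property, except possibly for its cost. Suppose that no $\calF_I$ with $|I|\ge2$ has cost at most $L$. Then for each such $I$ there is $j\ge2$ with $\sum_{|\Pi|=j}|\calF_\Pi|>(Lk)^{j-1}$. Writing $w_I=|U_I|/(Lk)$, we obtain from \eqref{eq:inject} that
\[
w_I\le\sum_{\Pi}\prod_{J\in\Pi}w_J\quad(|I|\ge2),\qquad w_{\{i\}}\le2/L.
\]

Expand $w_{[\ell]}$ repeatedly by this inequality. The resulting terms correspond to rooted trees with leaf set $[\ell]$ in which each internal vertex has at least two children. Such a tree has fewer than $\ell$ internal vertices. By numbering them and listing the parent of each vertex, we see that there are at most $\ell^{2\ell}$ trees. Hence $w_{[\ell]}\le(2\ell^2/L)^\ell=4^{-\ell}$. However, $0\in U_{[\ell]}$ gives $w_{[\ell]}\ge1/(8\ell^2k)>4^{-\ell}$, a contradiction.
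\end{proof}

We can now replace the system $(\nu_p)$ by a single measure.

\begin{lemma}\label{lem:global}
For $0<\gamma<1$, there are a family $\calF$ of cost $O(\ell^{61}\gamma^{-7})$ and a probability measure $\nu$ on $\Gamma$ such that
\begin{enumerate}[(a)]
\item $\nu(E)\le2\ell^2|E\cap B|/|B|+\gamma$ for every $E\subseteq\Gamma$;
\item every $\calF$-free $S\in\calS$ contains an element $s$ with $d_\nu(s)\le\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
Apply Lemma~\ref{lem:local} with $\delta=\gamma/(42\ell^8)$ to obtain $\calF'$ and $(\nu_p)$. By part (a) of that lemma and Markov's inequality, at most $4\delta|B|$ points $p$ have $\nu_p(C)<3/4$. So Lemma~\ref{lem:tree} applies to $\nu_{p_1},\dots,\nu_{p_\ell}$ for at least half of the tuples $\mathbf p\in B^\ell$. For each such tuple, fix the resulting set $I_{\mathbf p}$ and family $\calF_{\mathbf p}$. By pigeonholing, there are indices $i\ne i'$ and a set $\Omega$ of at least $|B|^\ell/\ell^2$ such tuples with $i,i'\in I_{\mathbf p}$ for all $\mathbf p\in\Omega$.

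Let $S\in\calS$ be $\calF'$-free. Call $\mathbf p$ \emph{good for $S$} if $d_{\nu_{p_j}}(\sigma_S(p_j))\le1/(4\ell)$ for all $j$. By Lemma~\ref{lem:local}(b) and Markov's inequality, the proportion of tuples that are not good is at most $4\ell^2\delta$ in $B^\ell$, and hence at most $4\ell^4\delta$ in $\Omega$. Let $\Omega_S$ be the set of good tuples in $\Omega$ with $\sigma_S(p_i)\ne\sigma_S(p_{i'})$.

By Lemma~\ref{lem:sample}(a), some set of $O(\ell^2/\delta)$ tuples in $\Omega$ meets every $\Omega_S$ of size greater than $\delta|\Omega|$. Let $\calF$ be the union of $\calF'$ and the families $\calF_{\mathbf p}$ of these tuples. Its cost is $O(\ell^5\delta^{-7})=O(\ell^{61}\gamma^{-7})$. If $S$ is $\calF$-free, then Lemma~\ref{lem:tree} shows that no sampled tuple lies in $\Omega_S$. Hence $|\Omega_S|\le\delta|\Omega|$.

For uniform $\mathbf p\in\Omega$, let $\omega$ be the average of the laws of $(p_i,p_{i'})$ and $(p_{i'},p_i)$. This symmetric probability measure on $B\times B$ gives mass at most $\ell^2/|B|^2$ to each pair. For every $\calF$-free $S\in\calS$, we have shown that
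\begin{equation}\label{eq:separate}
\omega\bigl(\{(p,q):\sigma_S(p)\ne\sigma_S(q)\}\bigr)\le5\ell^4\delta.
\end{equation}

Start with the partition $\{B\}$. Whenever a part can be split into nonempty sets $A',A''$ with
\[
\omega(A'\times A'')<\frac{|A'||A''|}{2|B|^2},
\]
split it. When this stops, the pairs with entries in different parts have total mass at most $1/2$. If $A$ is a largest part, the other pairs have total mass at most $\ell^2|A|/|B|$. Therefore $|A|\ge|B|/(2\ell^2)$. Set $\nu=\EE_{p\in A}\,\nu_p$. Then (a) follows from Lemma~\ref{lem:local}(a).

For (b), let $s$ be a most frequent value of $\sigma_S$ on $A$, and let $\beta$ be the proportion of $A$ on which $\sigma_S\ne s$. Each fibre $A'$ of $\sigma_S$ in $A$ satisfies $|A\setminus A'|\ge\beta|A|$. Since $A$ cannot be split, \eqref{eq:separate} gives
\[
5\ell^4\delta\ge\sum_{A'}\omega\bigl(A'\times(A\setminus A')\bigr)\ge\frac{\beta|A|^2}{2|B|^2}\ge\frac\beta{8\ell^4}.
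\]
By convexity and Lemma~\ref{lem:local}(b), we conclude that $d_\nu(s)\le\beta+2\ell^2\delta\le42\ell^8\delta=\gamma$.
\end{proof}

It remains to turn almost periods into exact periods. For the rest of this subsection, set
\[
\theta=\frac1{8\ell},\qquad \xi=\frac\theta{4\ell},\qquad t=\frac\ell{\xi^2},\qquad \eps=\frac\xi{4t^2}.
\]

\begin{lemma}\label{lem:exact}
Let $D\subseteq\Gamma$, and let $\mu$ be a probability measure with $\mu(D-f)\le\eps$ for every $f\notin D$. Then there is a subgroup $K$ with $\mu(K)\ge1/2$ such that every probability measure $\nu$ satisfies
\[
\nu(D[K])\ge\nu(D)-\theta-t\,\EE_{s\sim\mu}\,d_\nu(s).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Take $\lambda\le t\mu$ from Lemma~\ref{lem:walk}(b), and let $K$ be generated by $\supp\lambda$. Then $\mu(K)\ge1/2$. Let $Z\sim\pi_\lambda$. Independently, let $Z'$ be a sum of independent copies of $Z$ whose number is Poisson with mean $t$. Define
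\[
g(f)=\PP[f+Z\in D],\qquad g'(f)=\PP[f+Z'\in D].
\]
The choice of $\lambda$ gives
\begin{equation}\label{eq:lip}
|g(f+s)-g(f)|\le\xi\qquad(f\in\Gamma,\ s\in\supp\lambda).
\end{equation}
Write $x_+=\max\{x,0\}$. Since $(g(f+s)-g(f))_+\le\PP[f+Z\notin D,\ f+Z+s\in D]$, the hypothesis gives
\begin{equation}\label{eq:up}
\sum_s\lambda(s)\bigl(g(f+s)-g(f)\bigr)_+\le t\eps\qquad(f\in\Gamma).
\end{equation}
The variable $Z$ is a sum of $\lambda(\Gamma)$ steps in expectation, and each step enters $D$ from outside with probability at most $t\eps/\lambda(\Gamma)$. Counting entries for $Z$, and then for $Z'$ with the copies of $Z$ as its steps, we obtain
\begin{equation}\label{eq:outside}
g(f)\le t\eps\quad\text{and}\quad g'(f)\le t^2\eps\qquad(f\notin D).
\end{equation}

\begin{claim}\label{clm:gap}
The function $g$ takes no value in $[\theta,1/2]$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:gap}]
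Suppose first that $g(f)\le1/2$. Lemma~\ref{lem:walk}(a), applied to the law of $Z$, gives $\EE|g'(f+Z)-g'(f)|\le\xi$. With probability at least $1/2$ we have $f+Z\notin D$. So \eqref{eq:outside} implies $g'(f)\le t^2\eps+2\xi$, and hence
\[
\EE\,g(f+Z')=\EE\,g'(f+Z)\le t^2\eps+3\xi\le\theta/4.
\]
By Markov's inequality,
\begin{equation}\label{eq:drop}
\PP[g(f+Z')\le\theta/2]\ge1/2\qquad\text{whenever }g(f)\le1/2.
\end{equation}

We compare this loss with the small gain allowed by \eqref{eq:up}. Let $M(a)$ be the number of $f$ with $a\le g(f)\le1/2$. Fix $a\in[\theta/2+\xi,\theta-\xi]$, and let $\Phi$ be $g$ truncated to the interval $[a,a+\xi]$. Since translation preserves $\sum_f\Phi(f)$, we have
\[
\Delta(s):=\frac12\sum_f|\Phi(f+s)-\Phi(f)|
=\sum_f\bigl(\Phi(f+s)-\Phi(f)\bigr)_+
=\sum_f\bigl(\Phi(f)-\Phi(f+s)\bigr)_+.
\]
The first expression shows that $\Delta$ is subadditive. If $s\in\supp\lambda$ and $\Phi(f+s)>\Phi(f)$, then $a-\xi<g(f)<a+\xi$ by \eqref{eq:lip}. The second expression and \eqref{eq:up} therefore give
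\[
\EE\,\Delta(Z')\le t\sum_s\lambda(s)\Delta(s)\le t^2\eps\,M(a-\xi)=\frac\xi4M(a-\xi).
\]
The third expression and \eqref{eq:drop} give $\EE\,\Delta(Z')\ge\frac\xi2M(a+\xi)$. Hence $M(a+\xi)\le M(a-\xi)/2$. As $\theta=\theta/2+2\ell\xi$, we can apply this $\ell$ times to obtain $M(\theta)\le2^{-\ell}n<1$.
\end{proof}

By Claim~\ref{clm:gap} and \eqref{eq:lip}, the set $\{f:g(f)>1/2\}$ is invariant under $K$. By \eqref{eq:outside}, it lies in $D$, and hence in $D[K]$. Thus $g\le1_{D[K]}+\theta$. Averaging over $\nu$ gives
\[
\nu(D[K])+\theta\ge\EE\,\nu(D-Z)\ge\nu(D)-\EE\,d_\nu(Z)\ge\nu(D)-t\,\EE_{s\sim\mu}\,d_\nu(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Suppose that $H_1,\dots,H_r$ have been chosen and $B\ne\emptyset$. Apply Lemma~\ref{lem:global} with $\gamma=\theta/t=\Theta(\ell^{-6})$. This gives a family $\calF'$ of cost $O(\ell^{103})$ and a measure $\nu$ with $\nu(C)\ge1-\gamma$.

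Start with $F=\emptyset$, $H=\{0\}$, and $Q=\{s:d_\nu(s)\le\gamma\}$. While $Q$ is nonempty, perform one of the following steps.
\begin{enumerate}[(1)]
\item If some $f\notin C$ satisfies $|Q\cap(C-f)|>\eps|Q|$, add $f$ to $F$ and delete $C-f$ from $Q$.
\item Otherwise, apply Lemma~\ref{lem:exact} to $D=C[H]$ and the uniform measure on $Q$, obtaining a subgroup $K$. Replace $H$ by $H+K$ and delete $K$ from $Q$.
\end{enumerate}
The lemma does apply in step (2). Indeed, if $f\notin C[H]$, then $f+h\notin C$ for some $h\in H$, and $C[H]-f\subseteq C-(f+h)$.

Step (1) occurs $O(\ell/\eps)=O(\ell^{13})$ times. Step (2) removes at least half of $Q$, so it occurs at most $\ell$ times. Since $C[H][K]=C[H+K]$, each occurrence decreases $\nu(C[H])$ by at most $\theta+t\gamma=2\theta$. At the end we have $\nu(C[H])\ge3/4-\gamma$, and Lemma~\ref{lem:global}(a) yields
\begin{equation}\label{eq:progress}
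|B\cap C[H]|\ge\frac{|B|}{4\ell^2}.
\end{equation}
In particular, $C$ contains a coset of $H$, so $|H|\le k$.

Let $S\in\calS$ be $(\calF'\cup\calP(F))$-free. By Lemma~\ref{lem:global}(b), it contains an element of the initial set $Q$. That element lies in $C-F$ or in $H$, and Lemma~\ref{lem:protect}(a) excludes the first possibility. Thus $S$ meets $H$.

Set $H_{r+1}=H$ and repeat. By \eqref{eq:progress}, the set $B$ is empty after at most $4\ell^3$ stages, since $ke^{-\ell}<1$. Let $\calF$ be the union of the families $\calF'\cup\calP(F)$ over all stages. Its cost is $O(\ell^{106})$. By induction on $a$, every $\calF$-free configuration meets every $H_a$.
\end{proof}

\subsection{Proof of the lower bound of Theorem~\ref{thm:main}}

We avoid the cover by a union bound. The configurations that meet every $H_a$ are excluded by giving each subgroup its own region of $\Gamma$.

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:main}]
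Suppose that $1\le k\le\sqrt n/\ell^{57}$. Take $H_1,\dots,H_N$ and $\calF$ from Theorem~\ref{thm:cover}, where $\calF$ has cost at most $L$ and $1\le L=O(\ell^{106})$. Then
\begin{equation}\label{eq:small}
N^2Lk^2=o(n)\qquad\text{and}\qquad N^4k^2=o(n).
\end{equation}
For each $c\in C$, fix an index $a(c)$ with $c\in C[H_{a(c)}]$.

\begin{claim}\label{clm:regions}
There are sets $R_1,\dots,R_N\subseteq\Gamma$ of size at least $n/(8N)$ such that $R_a+H_1+H_a$ is disjoint from $R_b$ whenever $a\ne b$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:regions}]
Form $V_a$ by including each coset of $H_1+H_a$ with probability $1/(2N)$, independently over all cosets and all $a$. The sets $R_a=V_a\setminus\bigcup_{b\ne a}V_b$ have the required disjointness, and $\EE|R_a|\ge n/(4N)$.

The events $x\in R_a$ and $y\in R_a$ are independent unless $x-y\in\bigcup_b(H_1+H_b)$. So the variance of $|R_a|$ is at most $nNk^2$. By Chebyshev's inequality, the probability that some $R_a$ has size less than $n/(8N)$ is at most $64N^4k^2/n=o(1)$.
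\end{proof}

\begin{claim}\label{clm:place}
There are distinct points $x_c\in R_{a(c)}$, for $c\in C$, such that $X=\{x_c:c\in C\}$ has the following properties.
\begin{enumerate}[(a)]
\item If $c\ne c'$, then $x_c+c\notin x_{c'}+C$.
\item The set $X$ is $\calF$-free.
\item If $z+C\subseteq X+C$, then $X-z$ contains a configuration.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:place}]
We choose the points one at a time, writing $X$ for the set chosen so far. Call $x\in\Gamma$ \emph{critical} if it belongs to a translate of a member of $\calF$ whose other elements all lie in $X$. If there are more than $n/(32N)$ critical points, stop and declare failure. Otherwise, choose the next point $x_c$ uniformly among the noncritical points of $R_{a(c)}$ that preserve (a).

Condition (a) excludes at most $2k^2$ points, including all those already chosen. So there are at least $n/(16N)$ choices at each step. Consequently, any $j$ given distinct points all belong to the final set $X$ with probability at most $q^j$, where $q=16Nk/n$. By \eqref{eq:small}, the expected number of critical points when the process stops is at most
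\[
\sum_{j\ge2}jn(Lk)^{j-1}q^{j-1}=O(nLkq)=O(NLk^2)=o(n/N).
\]
By Markov's inequality, the process fails with probability $o(1)$. If it does not fail, then (a) and (b) hold.

For (c), fix an ordering of $\Gamma$. Call a sequence $y_1,\dots,y_\ell$ \emph{greedy for $z$} if, for each $i$, the set $(z+C)\setminus\bigcup_{j<i}(y_j+C)$ is nonempty and its first element lies in $y_i+C$. The terms of such a sequence are distinct, and each $z$ has at most $k^\ell$ greedy sequences. The probability that $X$ contains one for some $z$ is thus at most $n(kq)^\ell\le n4^{-\ell}=o(1)$. If $X$ contains none and $z+C\subseteq X+C$, then choosing points of $X$ greedily covers $z+C$ in fewer than $\ell$ steps. This proves (c).
\end{proof}

Fix these points and put
\[
Y=\bigcup_{c\in C}\bigl(x_c+(C\setminus\{c\})\bigr).
\]
By Claim~\ref{clm:place}(a), we have $x_c+c\notin Y$ for every $c\in C$.

Suppose that $z+C\subseteq Y$ for some $z$. By Claim~\ref{clm:place}(b) and (c), the set $X-z$ contains an $\calF$-free configuration. Theorem~\ref{thm:cover} then shows that $X-z$ meets every $H_a$. Choose $c$ with $x_c-z\in H_1$, put $a=a(c)$, and choose $c'$ with $x_{c'}-z\in H_a$. Since $x_{c'}\in R_a+H_1+H_a$, Claim~\ref{clm:regions} forces $a(c')=a$. Therefore
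\[
x_{c'}+c'\in z+c'+H_a\subseteq z+C\subseteq Y,
\]
a contradiction. So $Y$ contains no translate of $C$.

Let $W=-(\Gamma\setminus Y)$. For every $g\in\Gamma$, some $c\in C$ satisfies $-g+c\notin Y$, that is, $g-c\in W$. Thus $W+C=\Gamma$. For distinct $c,c'\in C$ we have $x_c+c'\in Y$, and so $-x_c\notin W+(C\setminus\{c\})$. Hence $C$ is a minimal complement of $W$.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} settles Conjecture~\ref{conj:AKL} but leaves the power of the logarithm undetermined. We have not optimized the exponents $57$ and $3$. Most of the loss in the lower bound comes from the number of samples in Lemma~\ref{lem:local}.

For some groups the upper bound needs no logarithm. Let $C=H\setminus\{0\}$ for a nontrivial subgroup $H$. If $W+C=\Gamma$, then each coset of $H$ contains at least two elements of $W$, and hence at most two private points. So $C$ is not a minimal complement once $|H|(|H|-1)>2n$. This example is unavailable in a group of prime order, and we do not know the answer to the following question even there.

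\begin{question}
Is $T(\Gamma)=\Theta(\sqrt n)$ uniformly over all abelian groups $\Gamma$ of order $n$?
\end{question}

Minimal complements also make sense in nonabelian groups. Our proof uses commutativity in several places, most heavily in Claim~\ref{clm:commute} and Lemma~\ref{lem:exact}, so that case appears to need a different cover.

\end{document}
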